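# Degree-Weighted Social Learning at Every Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** In degree-weighted DeGroot learning, agents weight a neighbor of degree $k$ in proportion to $k^\alpha$. Cheng, Han, Tong, Wu and Xing showed that the expected network predicts influence and convergence speed when expected degrees are comparable and far above $\sqrt{n\log n}$. We obtain optimal error rates under one logarithmic density condition, without comparable degrees or a spectral gap. When degrees are comparable, we find the convergence speed at every density at which the model is defined. It is the slower of the predicted speed and that of an echo around one poorly connected agent, and the echo can persist only if $\alpha\le-1$. We also settle their conjecture on directed networks. (JEL C65, D83, D85)

## 1. Introduction

Repeated averaging in the manner of DeGroot (1974) is a standard way to ask who shapes a consensus and how long the consensus takes. In a random network both answers are random, and it is convenient to compute them in the expected network instead. Cheng, Han, Tong, Wu and Xing (2025), henceforth CHTWX, justified this substitution when a neighbor of degree $k$ receives weight proportional to $k^\alpha$.

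Let $d$ be the smallest expected degree among $n$ agents. Their main theorem assumes that $d\gg\sqrt{n\log n}$, that linking probabilities are $O(d/n)$, and that the expected learning matrix has a spectral gap. It bounds the errors in the influence vector and in the second eigenvalue by $C\sqrt{n\log n}/d$. This paper finds the right size of these errors and the range in which they vanish.

**Sharp Rates.** We replace the three assumptions by one: an *effective degree* $\kappa$ must exceed $\log n$ by a constant factor. Both errors are then $O(\kappa^{-1/2})$, for arbitrary linking probabilities. In the setting of CHTWX, the influence error becomes $O(1/\sqrt{nd})$. The eigenvalue error has order $1/(\sqrt d+d\lambda)$, where $\lambda$ is the modulus of the predicted eigenvalue. We give matching lower bounds.

**The Exact Range of Densities.** With comparable degrees, one might hope that the substitution is valid whenever no agent is isolated. This is true for $\alpha>-1$ and false for $\alpha\le-1$. Under strong resistance to popularity, the neighbors of a poorly connected agent listen mainly to her while she listens only to them, so their opinions bounce back and forth. We prove that this *echo* is the only obstruction, and we compute it. Table 1 gives the resulting thresholds.

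**Directed Networks.** CHTWX conjecture that their results extend to directed networks when the realized learning matrix is diagonalizable. We prove that both outcomes converge without diagonalizability, at every density at which the model is defined. We also show that their rate for the eigenvalue can fail even when the realized matrix is diagonalizable.

**Table 1.** When the expected network predicts convergence speed.

| Network | Degree dependence | Necessary and sufficient condition |
|---|---|---|
| Undirected | $\alpha>-1$ | $d-\log n\to\infty$ |
| Undirected | $\alpha=-1$ | $d-\log n\gg\log\log n$ |
| Undirected | $\alpha<-1$ | $d-\log n\gg(\log n)^{1+1/\alpha}\log\log n$ |
| Directed | any $\alpha$ | $d-\log n\to\infty$ |

*Notes:* Every link has probability $d/n$. The prediction succeeds if, with probability tending to one, no agent is isolated and the error in the second eigenvalue is $o(1)$.

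### Literature Review

Golub and Jackson (2010) characterized wisdom through influence, and Golub and Jackson (2012) introduced the expected-network analysis of convergence speed under equal weights. From CHTWX we take the model, the symmetrization of the learning matrix, and the idea of removing one agent's links from her neighbors' degrees.

For $\alpha=0$, the problem concerns the normalized Laplacian. Oliveira (2009) and Chung and Radcliffe (2011) obtained the error $\sqrt{\log n/d}$ for general linking probabilities. Deng, Ling and Strohmer (2021) removed the logarithm for comparable degrees. They, and van Belle and Klimovsky (2024), also gave finer estimates of the second eigenvalue in particular block models. Hoffman, Kahle and Paquette (2021) proved the rate $d^{-1/2}$ for Erdős–Rényi graphs through the connectivity threshold.

Cooper, Frieze and Petti (2017) studied a different walk biased toward low degrees. They found a constant spectral gap down to the connectivity threshold, and their return estimates single out low-degree vertices. Like them and Hoffman, Kahle and Paquette, we use the classical fact that such vertices lie far apart. Eigenvalues created by stars are familiar for adjacency matrices, where they come from high degrees (Alt, Ducatez and Knowles, 2021).

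For directed Erdős–Rényi graphs with $\alpha=0$, Cooper and Frieze (2012) found the stationary distribution. Hazra and Passuello (2026) bounded the second eigenvalue by $O(d^{-1/2})$ for $\alpha=0$, in rank-one directed models with $d\ge(\log n)^{8+\varepsilon}$. Our main random-matrix input is the inequality of Bandeira and van Handel (2016).

## 2. Model: Random Networks and Degree Weights

**Random Networks.** Let $R\in[0,1]^{n\times n}$ have positive row sums, and let $A_{ij}$ be Bernoulli with mean $R_{ij}$. Until Section 5 the network is undirected: $R$ and $A$ are symmetric, and the entries with $i\le j$ are independent.

A *block model* has a fixed number $m$ of groups, of arbitrary sizes, and $R_{ij}=p_{kl}$ when $i$ is in group $k$ and $j$ is in group $l$. The diagonal either follows this rule or is zero. In our examples it follows the rule.

**Updating.** Fix $\alpha\in\mathbb R$ and put
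$$d_i=\sum_jA_{ij},\qquad w_i=d_i^\alpha,\qquad W_i=\sum_jA_{ij}w_j,\qquad T_{ij}=\frac{A_{ij}w_j}{W_i}.$$
Each period, the belief vector is multiplied by $T$. This matrix is defined when no agent is *isolated*, meaning of degree zero. A star marks the same quantity computed from $R$. We write $d=\min_id_i^*$ and $\delta=\min_id_i$.

**Learning Outcomes.** Agent $i$'s influence is $s_i=w_iW_i/\sum_kw_kW_k$. In a connected aperiodic network, $s_i$ is her weight in the consensus, and disagreement decays like $|\lambda_2(T)|^t$, where $|\lambda_2|$ is the second-largest eigenvalue modulus (CHTWX, Proposition 1).

The matrix $T$ is similar to the symmetric matrix $S$ with $S_{ij}=\sqrt{T_{ij}T_{ji}}$. Its eigenvalues $1=\mu_1\ge\dots\ge\mu_n$ are therefore real, and $|\lambda_2|=\max\{\mu_2,-\mu_n\}$.

**Definition 1 (Effective Degree).** $\kappa=\min\{W_i^*/w_j^*:R_{ij}>0\}$.

Thus $1/\kappa$ is the largest share of an agent's expected attention that one link can carry. Since $W_i^*=\sum_jR_{ij}w_j^*\le d_i^*W_i^*/\kappa$, we always have $\kappa\le d$. Equality holds if $\alpha=0$ or if all expected degrees are equal.

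**Definition 2 (Echo).** $\theta=\max_i\sqrt{(T^2)_{ii}}$.

Here $(T^2)_{ii}$ is the weight that agent $i$ gives to her own opinion after two rounds. We use the following assumptions separately.

**Assumption 1 (Effective density).** $\kappa\ge(1+2\varepsilon)\log n$ for a fixed $\varepsilon>0$.

**Assumption 2 (Comparable degrees).** $R_{ij}\le Kd/n$ for all $i,j$ and a fixed $K$.

Assumption 2 is that of CHTWX. It gives $\kappa\ge K^{-|\alpha|}d$, so their hypotheses imply Assumption 1 for every $\varepsilon$ once $n$ is large.

Positive constants $c,C$ may change from line to line. They depend only on the fixed parameters, such as $\alpha,\varepsilon,K,m$, and $\asymp$ means equality up to such constants. The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices.

## 3. General Results

Our first result allows expected degrees of different orders.

**Theorem 1.** *Under Assumption 1, with probability at least $1-Cn^{-\varepsilon}$ no agent is isolated and the following hold.*

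1. ***For influences,***
$$\Big(\sum_i\frac{(s_i-s_i^*)^2}{s_i^*}\Big)^{1/2}\le\frac C{\sqrt\kappa}.$$
2. ***For convergence speed,*** *$\max_k|\mu_k(T)-\mu_k(T^*)|\le C/\sqrt\kappa$. In particular, $\big||\lambda_2(T)|-|\lambda_2(T^*)|\big|\le C/\sqrt\kappa$.*

*In a block model we have, in addition,*
$$\big||\lambda_2(T)|-|\lambda_2(T^*)|\big|=O_P\Big(\frac1{\sqrt\kappa+\kappa|\lambda_2(T^*)|}\Big).\tag{1}$$

Part 1 also bounds $\|s-s^*\|_1$. Under Assumption 2 we have $s_i^*\asymp1/n$, so it gives $\|s-s^*\|\le C/\sqrt{nd}$. By comparison, the influence bound of CHTWX is larger than $\|s^*\|$ itself. The next result shows that our rates cannot be improved.

**Proposition 1 (Lower Bounds).** *Let $\sigma\in\{-1,1\}^n$ sum to zero, and let $R_{ij}=(d/n)(1+\lambda\sigma_i\sigma_j)$, where $\lambda=\lambda_n\in[0,1/2]$ and $2\log n\le d=o(n)$. Then $\kappa=d$ and $|\lambda_2(T^*)|=\lambda$. For every $\alpha$, with probability tending to one,*
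$$|\lambda_2(T)|-\lambda\ge\frac c{\sqrt d+d\lambda}.$$
*If $\alpha\ne-1$, then also $\|s-s^*\|_1\ge c/\sqrt d$ with probability tending to one.*

With comparable degrees, we can dispense with any density condition.

**Theorem 2.** *Under Assumption 2, with probability at least $1-Cn^{-1/8}$, either some agent is isolated or*
$$\Big||\lambda_2(T)|-\max\{|\lambda_2(T^*)|,\theta\}\Big|\le\frac C{\sqrt d}.\tag{2}$$
*In the latter case $d\ge c\log n$. Moreover, $\theta^2\le C/d$ if $\alpha\ge0$, and*
$$\theta^2\asymp\min\{1,\ \delta^\alpha d^{-1-\alpha}\}\qquad\text{if }\alpha<0.$$

So the expected network predicts the speed exactly when $\theta\le|\lambda_2(T^*)|+o_P(1)$. This is automatic for $\alpha>-1$.

Influences need much less than either assumption. Let $\pi_{ij}=w_i^*w_j^*/\sum_kw_k^*W_k^*$ be the share of influence carried by a link, and let $V=\sum_{i,j}R_{ij}(1-R_{ij})\pi_{ij}^2$. In the next result, an isolated agent has $w_iW_i=0$ by convention.

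**Theorem 3.** *If $d\to\infty$, then $\|s-s^*\|=O_P\big(\sqrt V+\|s^*\|/\sqrt d\big)$. Under Assumption 2 this is $O_P(1/\sqrt{nd})$.*

**Sketch of Proof.** We write $S$ as a matrix with independent entries, multiplied on both sides by a random diagonal matrix. The largest diagonal error is too big to give the right rate. However, the diagonal acts on the expected matrix only through averages over at least $\kappa$ agents, and these averages concentrate at the typical scale $\kappa^{-1/2}$. This gives Theorem 1.

Near the connectivity threshold, a few agents have abnormally small degree. They lie far apart, so their links form disjoint stars. The star centered at $l$ has eigenvalues $\pm\sqrt{(T^2)_{ll}}$, and it is coupled to the rest of the network only at order $d^{-1/2}$. This gives Theorem 2. Theorem 3 is a second-moment computation. Full proofs are in Appendices A and B.

## 4. Applications

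### 4.1 Influence and Wisdom

A society is *wise* if $\max_is_i\to0$ in probability (Golub and Jackson, 2010). Under Assumption 2 all expected influences are $O(1/n)$, so an unwise society requires unequal degrees. Theorem 3 reaches this case, including the two-type model with boundedly many hubs that CHTWX analyze in expectation.

**Proposition 2 (Hubs).** *Let one group consist of a fixed number $h$ of hubs and the other of the remaining agents. Links have probability $p$ within groups and $q\ge p$ across groups, where $p\to0$ and $np\ge2\log n$. Put $x=(q/p)^{1+\alpha}/n$. Then each hub has influence $x/(1+2hx)+o_P(1)$, and the society is wise if and only if $x\to0$. Moreover,*
$$|\lambda_2(T)|\ge\frac{hx}{1+hx}-o_P(1).$$

**Example 1.** Take $h=2$, $q=1$, $p=n^{-1/4}$ and $\alpha=6$. Under $T^*$, both types give weight $1-o(1)$ to the hubs. Each hub thus has expected influence $1/2+o(1)$, and $|\lambda_2(T^*)|\to0$. By Proposition 2, each hub's realized influence tends to $1/4$, and $|\lambda_2(T)|\to1$.

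The discrepancy arises because the links among hubs, which dominate $T^*$, are usually absent. The density and gap assumptions of CHTWX hold here. Comparability therefore cannot simply be deleted from their theorem, and something like Assumption 1 must replace it.

### 4.2 Convergence Speed

When expected degrees are equal, the echo has an explicit limit. For $\alpha\le-1$, put
$$\omega_n=\frac{d-\log n}{(\log n)^{1+1/\alpha}\log\log n}.$$

**Proposition 3 (The Threshold).** *Suppose that Assumption 2 holds, that all expected degrees equal $d$, and that $d-\log n\to\infty$. Then*
$$|\lambda_2(T)|=\max\{|\lambda_2(T^*)|,\theta_\infty\}+o_P(1),$$
*where $\theta_\infty$ is as follows.*

- *If $\alpha>-1$, or if $\alpha\le-1$ and $\omega_n\to\infty$, then $\theta_\infty=0$.*
- *If $\alpha=-1$ and $\omega_n\to\omega\in[0,\infty)\setminus\{1,2,\dots\}$, then $\theta_\infty=(2+\lfloor\omega\rfloor)^{-1/2}$.*
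- *If $\alpha<-1$ and $\omega_n\to\omega\in[0,\infty)$, then $\theta_\infty=\big(1+(|\alpha|\omega)^{|\alpha|}\big)^{-1/2}$.*

*If $\alpha=-1$ and $\omega_n$ is bounded, then $|\lambda_2(T)|\ge c$ with probability tending to one.*

When every link has probability $d/n$, we have $\lambda_2(T^*)=0$. Isolated agents are absent with probability tending to one exactly when $d-\log n\to\infty$. Proposition 3 then gives the undirected rows of Table 1. For $\alpha<-1$ and $\omega=0$, the expected network predicts consensus in one step, yet the realized spectral gap tends to zero.

## 5. Dropping the Symmetry Assumption

Now let all entries of $A$ be independent, and let $R$ be arbitrary. Degrees are still row sums. The influence vector $s$ is the stationary distribution of $T$, and eigenvalues may be complex.

**Theorem 4.** *Consider a directed block model under Assumption 2. With probability at least $1-Cn^{-1/8}$, either some agent is isolated, or $d\ge c\log n$ and the following hold.*

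1. ***For influences,*** *if $\limsup_n|\lambda_2(T^*)|<1$, then beliefs reach consensus and $\|s-s^*\|\le C/\sqrt{nd}$. Here the constants also depend on the gap.*
2. ***For convergence speed,*** *$\big||\lambda_2(T)|-|\lambda_2(T^*)|\big|\le Cd^{-1/(2m)}$. If $T^*$ is diagonalized by a matrix of condition number $\chi$, the bound $C\chi/\sqrt d$ also holds.*

*If $d\ge5\log n$, then with probability at least $1-Cn^{-3}$ no agent is isolated and both conclusions hold.*

No echo appears, because the neighbors of a poorly connected agent rarely link back to her. The theorem proves the conjecture of CHTWX for influences, and for consistency of the speed. It also gives their rate for the speed when $\chi$ is bounded. Diagonalizability of the *realized* matrix does not suffice for that rate, as the next example shows. It is built on the "winning streak" chain (Levin and Peres, 2017).

**Example 2.** Let $\alpha=0$, and take sets $G_1,\dots,G_5$ of size $N$. Agents in $G_k$ link surely to all of $G_1\cup G_{\min\{k+1,5\}}$ and to nobody else. The one exception is an agent $o\in G_5$, who forms each of these links with probability $1/2$.

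This six-group model satisfies the three assumptions of CHTWX, with $d=n/5$ and $\lambda_2(T^*)=0$. With probability tending to one, $T$ is diagonalizable. Yet $|\lambda_2(T)|$ has exact order $n^{-3/8}$ in probability, while the conjectured bound is $O(\sqrt{\log n/n})$. Appendix D verifies these claims.

## 6. Concluding Remarks

For comparable degrees and any fixed $\alpha$, the expected network misses only one thing at leading order: a reciprocal echo around a poorly connected agent. For unequal degrees, its accuracy is controlled by how many links effectively share each agent's attention.

We have not treated $\alpha$ growing with $n$. Without comparable degrees, Assumption 1 is a sufficient condition and not a characterization. We also do not claim that the exponent $1/(2m)$ in Theorem 4 is sharp.

## Appendix A. Preliminaries

Throughout, $n$ is large and $D_x$ is the diagonal matrix with diagonal $x$. Put $b_{ij}=w_j^*/W_i^*$ if $R_{ij}>0$, and $b_{ij}=0$ otherwise. Then $b_{ij}\le1/\kappa$ and $\sum_jR_{ij}b_{ij}=1$. Define
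$$\tilde T_{ij}=A_{ij}b_{ij},\qquad y_i=\frac{w_i}{w_i^*},\qquad z_i=\frac{W_i}{W_i^*},\qquad u_i=\frac{d_i}{d_i^*}-1,\qquad v_i=\sum_j\tilde T_{ij}-1.$$
We have $\mathbb E\tilde T=T^*$, $z=\tilde Ty$ and $T=D_z^{-1}\tilde TD_y$. In the undirected case, put $\tilde S_{ij}=A_{ij}\sqrt{b_{ij}b_{ji}}$ and $a_i=\sqrt{y_i/z_i}$. Then
$$\mathbb E\tilde S=S^*,\qquad S=D_a\tilde SD_a,\qquad s_i=\frac{s_i^*y_iz_i}{\sum_ks_k^*y_kz_k}.\tag{A.1}$$

In a block model, let $P$ be the orthogonal projection onto vectors that are constant on groups. Both $T^*$ and $S^*$ commute with $P$. On the orthogonal complement they act on each group as a scalar, either $0$ or $-p_{kk}w_i^*/W_i^*$, whose modulus is at most $1/\kappa$.

We use the following result of Bandeira and van Handel (2016, Corollary 3.12 and Remark 3.13). Let $X$ be symmetric, with independent centered entries on and above the diagonal. If $|X_{ij}|\le\sigma_*$ and $\max_i\sum_j\mathbb EX_{ij}^2\le\sigma^2$, then for an absolute constant $C_0$ and all $t\ge0$,
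$$\mathbb P(\|X\|>C_0\sigma+t)\le n\exp\big(-t^2/(C_0\sigma_*^2)\big).\tag{A.2}$$
For directed networks we apply it to $\begin{pmatrix}0&X\\X^\top&0\end{pmatrix}$.

### A.1 Averages under Assumption 1

In this subsection the network is undirected and Assumption 1 holds.

**Lemma A.1.** *Let $\xi_i=\sum_j(A_{ij}-R_{ij})c_{ij}$, where the $c_{ij}\in[0,1/\kappa]$ are deterministic and $\sum_jR_{ij}c_{ij}\le1$. For every deterministic vector $\phi$,*
$$\mathbb E\xi_i^2\le1/\kappa,\qquad\mathbb E\Big(\sum_i\phi_i\xi_i\Big)^2\le2\|\phi\|^2/\kappa.$$
*If $q$ is deterministic with $0\le q_i\le1/\kappa$ and $\sum_iq_i\le M$, then for some $C=C(M,\varepsilon)$,*
$$\mathbb P\Big(\sum_iq_i\min\{\xi_i^2,1\}>C/\kappa\Big)\le2n^{-2-\varepsilon}.$$

*Proof.* The moment bounds follow by summing variances over links.

For the tail bound, split $\xi_i$ into the sums over $j\ge i$ and over $j<i$. Within each half, the $n$ sums are independent. Since $\min\{(x+x')^2,1\}\le2\min\{x^2,1\}+2\min\{x'^2,1\}$, it suffices to treat independent $\xi_i$.

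Bernstein's inequality gives $\mathbb P(|\xi_i|\ge t)\le2e^{-\kappa t^2/3}$ for $t\le1$. Hence $Y_i=\kappa\min\{\xi_i^2,1\}$ satisfies $\mathbb Ee^{Y_i/9}\le2$. As $\kappa q_i\le1$, Jensen's inequality gives
$$\mathbb E\exp\Big(\frac\kappa9\sum_iq_iY_i\Big)\le2^{\kappa M}.$$
Therefore $\mathbb P(\sum_iq_iY_i>C)\le2^{\kappa M}e^{-\kappa C/9}$. This is at most $n^{-2-\varepsilon}$ for large $C$. ∎

The lemma applies to both $u$ and $v$. Let $I(x)=x\log x-x+1$, and choose $0<\eta<1<M$ with $I(\eta),I(M)\ge(1+\varepsilon)/(1+2\varepsilon)$. Let $\mathcal G$ be the event that all $1+u_i$ and $1+v_i$ lie in $[\eta,M]$. Chernoff's bound gives $\mathbb P(\mathcal G^c)\le4n^{-\varepsilon}$. On $\mathcal G$, all $y_i$ and $z_i$ lie in $[c,C]$, and
$$y_i=1+\alpha u_i+O(u_i^2),\qquad z_i=1+v_i+g_i,\qquad\text{where } g_i=\sum_j\tilde T_{ij}(y_j-1).$$

**Lemma A.2.** *With probability at least $1-Cn^{-\varepsilon}$, the event $\mathcal G$ holds and $\max_ig_i^2\le C/\kappa$. For every $i$ and every deterministic $\phi$ with $|\phi_j|\le2$,*
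$$\mathbb E\Big[\mathbf 1_{\mathcal G}\Big|\sum_j\tilde T_{ij}\phi_j(y_j-1)\Big|\Big]\le C/\kappa.$$

*Proof.* Condition on row $i$ of $A$. We may assume that $1+v_i\le M$, since otherwise $\mathcal G$ fails. For $j\ne i$, put
$$q_j=\tilde T_{ij},\qquad u_j'=u_j-(A_{ji}-R_{ji})/d_j^*.$$
The $u_j'$ are independent of row $i$ and have the form required in Lemma A.1. Also $|u_j-u_j'|\le1/\kappa$.

On $\mathcal G$, the term $j=i$ contributes $O(1/\kappa)$. By Cauchy–Schwarz, on $\mathcal G$,
$$g_i^2\le C\sum_{j\ne i}q_j\min\{u_j'^2,1\}+C/\kappa.$$
Lemma A.1 and a union bound over $i$ give the first claim.

On $\mathcal G$, the sum in the second claim equals
$$\alpha\sum_{j\ne i}q_j\phi_ju_j'+O\Big(\sum_{j\ne i}q_ju_j'^2+1/\kappa\Big).$$
Since $\|q\|^2\le M/\kappa$, the moment bounds of Lemma A.1 finish the proof. ∎

### A.2 Low-Degree Agents under Assumption 2

In this subsection the network may be directed or undirected, and Assumption 2 holds.

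Let $N_k$ count the agents of degree at most $k$, and let $\bar p=\max R_{ij}$. Suppose that $\bar p\le1/2$. For $i\ne j$, the variables $d_i-A_{ij}$ and $d_j-A_{ji}$ are independent, so
$$\mathbb P(d_i\le k,\ d_j\le k)\le(1-\bar p)^{-2}\,\mathbb P(d_i\le k)\,\mathbb P(d_j\le k).$$
Chebyshev's inequality gives
$$\mathbb P(N_k=0)\le1/\mathbb EN_k+C\bar p.\tag{A.3}$$

Now fix $\eta\in(0,1)$ with $\eta(K+\log(1/\eta))\le1/40$, and let $L=\{i:d_i\le\eta d\}$. Call a path or cycle *short* if it has at most $(\log\log n)^2$ links, ignoring their directions. Self-links count as cycles. So do reciprocal pairs in a directed network.

**Lemma A.3.** *With probability at least $1-Cn^{-1/8}$, either some agent is isolated or all of the following hold.*

1. *$d\ge c\log n$, $\|A-R\|\le C\sqrt d$, and all row and column sums of $A$ are at most $Cd$.*
2. *Either $L$ is empty, or $d\le2\log n$ and $|L|\le n^{1/3}$.*
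3. *No short path joins two members of $L$, and no short cycle meets $L$.*

*If $d\ge5\log n$, then with probability at least $1-Cn^{-3}$, part 1 holds and $L$ is empty.*

*Proof.* Let $\Lambda=\sum_ie^{-d_i^*}$. If $\Lambda>n^{1/8}$, then $d\le\log n$ and $\mathbb EN_0\ge\Lambda/2$. By (A.3), some agent is isolated with the required probability.

Suppose that $\Lambda\le n^{1/8}$. Since $\Lambda\ge ne^{-Kd}$, we get $d\ge c\log n$. Part 1 then holds with probability at least $1-Cn^{-3}$, by (A.2) and Chernoff's bound.

Markov's inequality applied to $\eta^{d_i}$ gives
$$\mathbb P(i\in L)\le\exp\big(-(1-\eta)d_i^*+\eta d\log(1/\eta)\big)\le e^{-d_i^*+d/40}.$$
If $d\ge2\log n$, then $L$ is empty except with probability $ne^{-39d/40}$. This settles that case and the final claim.

If $d<2\log n$, then $\mathbb E|L|\le\Lambda e^{d/40}\le n^{7/40}$, and part 2 follows from Markov's inequality. The bound on $\mathbb P(i\in L)$ remains valid, up to a factor 2, if we ignore the links from $i$ to the agents of a given short path or cycle. The remaining links of the two endpoints of a path are independent of each other and of the path. The expected number of short paths joining two members of $L$ is therefore at most
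$$\sum_{r\le(\log\log n)^2}n^{r-1}(2Kd/n)^r(2n^{7/40})^2=n^{-13/20+o(1)}.$$
The count for cycles is the same with one factor $2n^{7/40}$ in place of two. This proves part 3. ∎

Let $U$ consist of $L$ and the agents who link to $L$. Under parts 1–3, either $U$ is empty, or $|U|\le n^{1/3+o(1)}$ and $d\le2\log n$. In both cases $|U|\le n/d$.

**Lemma A.4.** *Suppose that no agent is isolated and that parts 1–3 of Lemma A.3 hold.*

1. *For $i\notin L$ we have $y_i\asymp1$ and $z_i\ge c$. For $i\notin U$ we have $z_i\asymp1$. Moreover,*
$$\sum_{i\notin U}\big[(y_i-1)^2+(z_i-1)^2\big]\le Cn/d.$$
2. *If $x$ and $x'$ have bounded entries and lie within distance $C\sqrt{n/d}$ of $\mathbf 1$, then $\|D_x\tilde TD_{x'}-T^*\|\le C/\sqrt d$.*
3. *Any set of at most $n/d$ rows, or of at most $n/d$ columns, of $T^*$ or $\tilde T$ forms a matrix of norm at most $C/\sqrt d$.*

*In the undirected case, parts 2 and 3 also hold for $\tilde S$ and $S^*$.*

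*Proof.* We have $w_i^*\asymp d^\alpha$ and $W_i^*\asymp d^{1+\alpha}$. Hence the entries of $T^*$ are at most $C/n$, and
$$\|\tilde T-T^*\|\le C\|A-R\|/d\le C/\sqrt d.$$
The same holds for $S^*$ and $\tilde S$. Parts 2 and 3 follow by bounding the terms that contain $T^*$ or $S^*$ in Frobenius norm.

Each agent links to at most one member of $L$, which gives the pointwise claims in part 1. Next, $\|u\|^2\le n\|A-R\|^2/d^2\le Cn/d$. Let $y'$ equal $y$ outside $L$ and $1$ on $L$. Then $\|y'-\mathbf 1\|^2\le Cn/d$. Outside $U$, the vector $z-\mathbf 1$ agrees with
$$(\tilde T-T^*)y'+T^*(y'-\mathbf 1),$$
whose norm is at most $C\sqrt{n/d}$. ∎

## Appendix B. Proofs of Results in Section 3

### B.1 Proof of Theorem 1

**Influences.** The entries of $T^*$ are at most $1/\kappa$. So are those of $s^*$, because $s^{*\top}=s^{*\top}T^*$. Apply Lemma A.1 to $u$ and $v$, with $q$ equal to $s^*$ or to a row of $T^*$. Together with Lemma A.2, this shows that with probability at least $1-Cn^{-\varepsilon}$, for all these $q$,
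$$\sum_iq_i\big[(y_i-1)^2+(z_i-1)^2\big]\le C/\kappa.\tag{B.1}$$
Taking $q=s^*$ gives $\sum_is_i^*(y_iz_i-1)^2\le C/\kappa$. The denominator in (A.1) is then $1+O(\kappa^{-1/2})$, and part 1 follows.

**Eigenvalues.** The entries of $X=\tilde S-S^*$ are at most $1/\kappa$ in modulus, and
$$\sum_j\mathbb EX_{ij}^2\le\sum_jR_{ij}b_{ij}b_{ji}\le1/\kappa.$$
By (A.2), $\|X\|\le C/\sqrt\kappa$ with probability at least $1-n^{-\varepsilon}$. Let $\mathcal H\subseteq\mathcal G$ be the event on which this bound, (B.1) and the first claim of Lemma A.2 hold.

Put $\Delta=D_a-I$. For any vector $f$, Cauchy–Schwarz gives
$$(S^*f)_i^2=\Big(\sum_j\sqrt{T_{ij}^*}\sqrt{T_{ji}^*}\,f_j\Big)^2\le\sum_jT_{ji}^*f_j^2.\tag{B.2}$$
Hence, on $\mathcal H$,
$$\|\Delta S^*f\|^2\le\sum_jf_j^2\sum_iT_{ji}^*(a_i-1)^2\le C\|f\|^2/\kappa.$$
It follows that
$$E:=S-S^*=D_aXD_a+\Delta S^*D_a+S^*\Delta$$
has norm at most $C/\sqrt\kappa$. Weyl's inequality gives part 2.

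**The refinement (1).** Taylor expansion and Lemmas A.1 and A.2 give
$$a_i-1=\tfrac12(\alpha u_i-v_i)+\rho_i,\qquad y_iz_i-1=\alpha u_i+v_i+\rho_i',\qquad\mathbb E\big[\mathbf 1_{\mathcal H}(|\rho_i|+|\rho_i'|)\big]\le C/\kappa.\tag{B.3}$$
They also give $\mathbb E[\mathbf 1_{\mathcal H}(a_i-1)^2]\le C/\kappa$.

We claim that $f^\top Ef'=O_P(1/\kappa)$ for deterministic unit vectors $f,f'$. Write
$$E=X+(\Delta S^*+S^*\Delta)+(\Delta X+X\Delta+\Delta\tilde S\Delta).$$

- The variance of $f^\top Xf'$ is at most $2/\kappa^2$.
- The last bracket contributes $O_P(1/\kappa)$, because $\|\Delta f\|$, $\|\Delta f'\|$ and $\|X\|$ are all $O_P(\kappa^{-1/2})$.
- We have $f^\top\Delta S^*f'=\sum_i\phi_i(a_i-1)$ with $\phi_i=f_i(S^*f')_i$. Here $\|\phi\|_1\le1$, and $\|\phi\|^2\le1/\kappa$ by (B.2). By (B.3) and Lemma A.1, this term is $O_P(1/\kappa)$. The term with $S^*\Delta$ is symmetric.

Since $P$ has rank $m$, the claim gives $e_1:=\|PEP\|=O_P(1/\kappa)$.

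Let $e_0=C/\sqrt\kappa$ bound $\|E\|+1/\kappa$ on $\mathcal H$, and put $\beta=|\lambda_2(T^*)|$. If $\beta\le4e_0$, then (1) follows from part 2. Otherwise, use $2e_0xx'\le(2e_0^2/\beta)x^2+(\beta/2)x'^2$ on the off-diagonal blocks. In the semidefinite order,
$$\pm S\preceq\pm PS^*P+\Big(e_1+\frac{2e_0^2}\beta\Big)P+\frac{3\beta}4(I-P).$$
Therefore $\mu_2(S)$ and $-\mu_n(S)$ are both at most $\beta+e_1+2e_0^2/\beta$.

Conversely, $\beta>1/\kappa$, so the eigenvalue of $S^*$ that attains $\beta$ belongs to the range of $P$. Cauchy interlacing and Weyl's inequality on that range give $|\lambda_2(T)|\ge\beta-e_1$. This proves (1). ∎

### B.2 Proof of Proposition 1

Here $s_i^*=1/n$, $u=v$ and $\tilde T=A/d$. Write $\langle\cdot,\cdot\rangle_s$ and $\|\cdot\|_s$ for the $s$-weighted inner product and norm.

The variables $\xi_i=d^{-1}\sum_jA_{ij}(\sigma_j-\lambda\sigma_i)$ are centered. Both $\xi_i$ and $u_i$ have variance of order $1/d$. By the central limit theorem, $\mathbb E|\xi_i|$ and $\mathbb E|u_i|$ are at least $c/\sqrt d$. By the Efron–Stein inequality, the averages $n^{-1}\sum_i|\xi_i|$ and $n^{-1}\sum_i|u_i|$ have variance $O(1/(nd))$. So both averages exceed $c/\sqrt d$ with probability tending to one.

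By (A.1), (B.3) and Lemma A.1,
$$\|s-s^*\|_1=\frac{|1+\alpha|}n\sum_i|u_i|+O_P(1/d),\qquad\langle\sigma,\mathbf 1\rangle_s=O_P(1/d).$$
This proves the claim on influences.

Next,
$$z_i(T\sigma-\lambda\sigma)_i=\xi_i+\sum_j\tilde T_{ij}(\sigma_j-\lambda\sigma_i)(y_j-1).$$
By Lemma A.2, $\|T\sigma-\lambda\sigma\|_s\ge c/\sqrt d$ with probability tending to one.

We now show that $\langle\sigma,T\sigma\rangle_s-\lambda=o_P(1/d)$. This difference equals $F/\sum_{i,j}A_{ij}y_iy_j$, where
$$F=\sum_{i,j}A_{ij}y_iy_j(\sigma_i\sigma_j-\lambda).$$
On $\mathcal G$ the denominator is at least $cnd$. In the definition of $y_i$, truncate $d_i/d$ to the interval $[\eta,M]$ that defines $\mathcal G$. This does not change $F$ on $\mathcal G$, and it makes $y_i$ a bounded, $C/d$-Lipschitz function of $d_i$.

Given $A_{ij}=1$ with $i\ne j$, the truncated $y_i$ and $y_j$ are independent. Their means equal a common constant up to $O(1/n)$, because all degrees have the same law and the conditioning removes one indicator of mean $O(d/n)$. Since $\sum_{i,j}R_{ij}(\sigma_i\sigma_j-\lambda)=0$, we get $\mathbb EF=O(d)$. Changing the link $ij$ changes $F$ by at most $C(1+(d_i+d_j)/d)$, so Efron–Stein gives $\operatorname{Var}F\le Cnd$. The difference is thus $O_P(1/\sqrt{nd})=o_P(1/d)$.

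Finally, $T$ is self-adjoint for $\langle\cdot,\cdot\rangle_s$. With probability tending to one,
$$\begin{aligned}|\lambda_2(T)|^2&\ge\|T\sigma\|_s^2-\langle\sigma,\mathbf 1\rangle_s^2\\&=\lambda^2+2\lambda\big(\langle\sigma,T\sigma\rangle_s-\lambda\big)+\|T\sigma-\lambda\sigma\|_s^2-\langle\sigma,\mathbf 1\rangle_s^2\ \ge\ \lambda^2+c/d.\end{aligned}$$
Taking square roots finishes the proof. ∎

### B.3 Proof of Theorem 2

Work on the event of Lemma A.3, with no isolated agent. Let $Z$ keep the entries of $S$ on links that meet $L$, and be zero elsewhere. By part 3 of that lemma, these links form disjoint stars that cover $U$. The star centered at $l\in L$ has nonzero eigenvalues $\pm\theta_l$, where
$$\theta_l^2=\sum_iS_{li}^2=(T^2)_{ll}.$$
Put $\theta_L=\max_{l\in L}\theta_l$, with $\theta_L=0$ if $L$ is empty.

We have $S-Z=D_x\tilde SD_x$, where $x_i=a_i$ outside $L$ and $x_i=0$ on $L$. By part 1 of Lemma A.4 and $|U|\le n/d$, the vector $x$ is bounded and $\|x-\mathbf 1\|^2\le Cn/d$. Let $S_0$ be $S^*$ with the rows and columns in $U$ set to zero. Parts 2 and 3 of the same lemma give
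$$\|S_0-S^*\|\le C/\sqrt d,\qquad\|S-(S_0+Z)\|\le C/\sqrt d.$$

The matrices $S_0$ and $Z$ act on complementary coordinates. The nonzero singular values of their sum are therefore those of $S_0$ together with the $\theta_l$, each taken twice. The two largest singular values of $S_0$ are within $C/\sqrt d$ of $1$ and $|\lambda_2(T^*)|$, and $\theta_L\le1$. By Weyl's inequality for singular values,
$$|\lambda_2(T)|=\max\{|\lambda_2(T^*)|,\theta_L\}+O(d^{-1/2}).$$

Each row of $S-Z$ has at most $Cd$ nonzero entries, each at most $C/d$. Since $(T^2)_{ii}=\sum_jS_{ij}^2$, it follows that
$$\theta_L^2\le\theta^2\le\theta_L^2+C/d.\tag{B.4}$$
This proves (2).

It remains to estimate $\theta$. If $i$ is a neighbor of $l\in L$, then neither $i$ nor her other neighbors lie in $L$. Hence $W_i':=W_i-w_l\asymp d^{1+\alpha}$, and
$$\theta_l^2=\sum_iT_{li}\,\frac{d_l^\alpha}{d_l^\alpha+W_i'}\asymp\min\{1,d_l^\alpha d^{-1-\alpha}\}.\tag{B.5}$$
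For $\alpha\ge0$ this is at most $C/d$. For $\alpha<0$ the right side is at least $c/d$, and it is largest when $d_l=\delta$. If $L$ is empty, then $\delta\asymp d$ and all nonzero entries of $S$ have order $1/d$, so $\theta^2\asymp1/d$. Together with (B.4), this covers all cases. ∎

### B.4 Proof of Theorem 3

Condition on the presence of one or two links, and let $l$ be an endpoint of one of them. Then $d_l\ge1$, and $d_l$ is a sum of independent indicators whose mean is within 2 of $d_l^*$.

On the event $d_l\ge d_l^*/2$ we have $|y_l-1|\le C(|u_l|+|u_l|^r)$ for a fixed integer $r$. The conditional moments satisfy $\mathbb Eu_l^{2k}\le C_k(d_l^*)^{-k}$. The opposite event has conditional probability at most $e^{-cd_l^*}$, and on it $y_l\le(d_l^*)^{|\alpha|}$. So the conditional mean of $(y_l-1)^4$ is at most $C/d^2$. By Hölder's inequality,
$$\mathbb E\big[A_{ij}|y_iy_j-1|\big]\le\frac{CR_{ij}}{\sqrt d},\qquad\mathbb E\big[A_{ij}A_{ik}|y_iy_j-1||y_iy_k-1|\big]\le\frac Cd\,\mathbb E[A_{ij}A_{ik}].$$

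Let $\bar s_i=\sum_jA_{ij}\pi_{ij}$ and $\hat s_i=\sum_jA_{ij}\pi_{ij}y_iy_j$. With $\Sigma=\sum_i\hat s_i$, we have $s=\hat s/\Sigma$. The estimates above give
$$\mathbb E\|\bar s-s^*\|^2=V,\qquad\mathbb E\|\hat s-\bar s\|^2\le\frac Cd\big(\|s^*\|^2+V\big),\qquad\mathbb E|\Sigma-1|\le\sqrt{2V}+\frac C{\sqrt d}.$$
If $V\to0$, the result follows from
$$\|s-s^*\|\le\big(\|\hat s-s^*\|+|\Sigma-1|\,\|s^*\|\big)/\Sigma.$$
Along subsequences on which $V$ stays away from zero, the result is trivial.

Finally, $\sum_{i,j}R_{ij}\pi_{ij}=1$ gives $V\le\max_{R_{ij}>0}\pi_{ij}$. Under Assumption 2 this is $O(1/(nd))$, and $\|s^*\|^2=O(1/n)$. ∎

## Appendix C. Proofs of Results in Section 4

### C.1 Proof of Proposition 2

With probability tending to one there is no link within the set $H$ of hubs. We may therefore set the probability of such links to zero.

In the modified model, hubs have expected degree $(n-h)q$, and the others have expected degree $(1+o(1))np$. The formula for $s^*$ gives each hub $x'/(1+2hx')$ with $x'=(1+o(1))x$. It gives every other agent at most $1/(n-h)$. Also,
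$$V\le\max_{R_{ij}>0}\pi_{ij}\le\max\Big\{\frac1{(n-h)^2p},\frac1{(n-h)q}\Big\}\to0.$$
Theorem 3 gives $\|s-s^*\|=o_P(1)$, which proves the claims on influence and wisdom.

Let $s(H)$ be the hubs' total influence. As no two hubs are linked, the function $\mathbf 1_H-s(H)\mathbf 1$ has $s$-mean zero and Rayleigh quotient $-s(H)/(1-s(H))$. This gives the bound on $|\lambda_2(T)|$. ∎

### C.2 Proof of Proposition 3

The expected number of isolated agents is at most $ne^{-d}\to0$. By Theorem 2 it suffices to find the limit of $\theta$, and that theorem already gives $\theta\to0$ for $\alpha>-1$.

Let $\alpha\le-1$ and $\gamma=1+1/\alpha\in[0,1)$, so that $\delta^\alpha d^{-1-\alpha}=(\delta/d^\gamma)^\alpha$. If $d/\log n$ stays above $1$ by a fixed margin, then Chernoff's bound gives $\delta\ge cd$ with probability tending to one, and $\theta\to0$. By passing to subsequences, we may assume that $d\sim\log n$.

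**The minimum degree.** Since $\max R_{ij}=O(\log n/n)$, we have $\mathbb P(d_i=j)=(1+o(1))e^{-d}d^j/j!$ uniformly for $j\le d$. For $1\le k=o(d)$, this gives
$$\log\mathbb EN_k=\log n-d+k\log(d/k)+O(k).\tag{C.1}$$

If $\alpha=-1$ and $k$ is fixed, (C.1) equals $(k-\omega_n+o(1))\log\log n$. Markov's inequality and (A.3) show that $\delta\to\infty$ in probability when $\omega_n\to\infty$. They show that $\delta=\lfloor\omega\rfloor+1$ with probability tending to one in the second case of the proposition. They also show that $\delta\le C$ with probability tending to one when $\omega_n$ is bounded. By Theorem 2, this last fact proves the final claim.

If $\alpha<-1$ and $k=\lfloor xd^\gamma\rfloor$ for a fixed $x>0$, then (C.1) equals
$$\big(x/|\alpha|-\omega_n+o(1)\big)(\log n)^\gamma\log\log n.$$
Hence $\delta/d^\gamma\to|\alpha|\omega$ in probability, including when $\omega=\infty$. Theorem 2 now settles all cases with $\omega_n\to\infty$.

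**The echo.** Suppose that $\omega<\infty$, and let $k=\lfloor d^{(1+\gamma)/2}\rfloor$. By (C.1), $\mathbb EN_k\le e^{o(d)}$.

Fix $t>0$. Count the paths of length one or two from an agent of degree at most $k$ to an agent whose degree differs from $d$ by more than $td$. As in Lemma A.3, the links of the two endpoints that leave the path are independent. The expected count is at most $e^{o(d)}d^2e^{-c_td}\to0$.

Consequently $W_i'=(1+o_P(1))d^{1+\alpha}$, uniformly over the neighbors $i$ of agents with degree at most $k$. By (B.5), all other members of $L$ have $\theta_l=o(1)$. Now (B.4) and (B.5) give
$$\theta^2=\frac1{1+(\delta/d^\gamma)^{|\alpha|}}+o_P(1).$$
Substituting the limits for $\delta$ completes the proof. ∎

## Appendix D. Proofs of Results in Section 5

### D.1 Proof of Theorem 4

Work on the event of Lemma A.3, with no isolated agent.

**Step 1: a matrix similar to $T$ is close to $T^*$.** Put $h_l=d$ for $l\in L$. For $j\notin L$, put
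$$h_j=\max\{1,\ 2^{1-r}d^{3/2}\},$$
where $r\le\infty$ is the length of a shortest directed path from $L$ to $j$. The set $B=\{j:h_j\ne1\}$ lies within distance $O(\log d)$ of $L$. It is empty if $L$ is, and otherwise $|B|\le n^{1/3+o(1)}$. By part 3 of Lemma A.3, every agent $i$ who links to $L$ has $h_i=1$.

Let $T'=D_hTD_h^{-1}$, and split its entries into three parts.

- *Links into $L$.* These entries are at most $1/d$. There is at most one in each row and at most $Cd$ in each column. Their matrix has norm at most $C/\sqrt d$.
- *Links out of $L$.* These entries equal $T_{lj}/\sqrt d$, and there is at most one in each column. Their matrix has norm at most $1/\sqrt d$.
- *Other links.* These form $D_hT_0D_h^{-1}$, where $T_0=D_x\tilde TD_{x'}$. Here $x_i=1/z_i$ and $x_i'=y_i$ outside $L$, and both vanish on $L$.

By parts 1 and 2 of Lemma A.4, $\|T_0-T^*\|\le C/\sqrt d$. Along every link $i\to j$ outside $L$ we have $h_i/h_j\le2$. Thus $D_hT_0D_h^{-1}-T_0$ is bounded entrywise in modulus by $C\tilde T$, and it is supported on the rows and columns in $B$. By part 3 of Lemma A.4, its norm is at most $C/\sqrt d$. Altogether,
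$$\|T'-T^*\|\le C/\sqrt d.\tag{D.1}$$

**Step 2: eigenvalues.** On the range of $P$, the matrix $T^*$ is an $m\times m$ matrix of bounded norm. On the complement it is a scalar on each group. So it has at most $2m$ distinct eigenvalues. For bounded $\zeta$, Cramer's rule gives
$$\|(\zeta I-T^*)^{-1}\|\le C\operatorname{dist}(\zeta,\operatorname{spec}T^*)^{-m}.$$
In the diagonalizable case, the norm is also at most $\chi/\operatorname{dist}(\zeta,\operatorname{spec}T^*)$.

By (D.1), for every $t\in[0,1]$, all eigenvalues of $T^*+t(T'-T^*)$ lie within a distance $r$ of $\operatorname{spec}T^*$. We may take $r=Cd^{-1/(2m)}$, or $r=C\chi/\sqrt d$ in the diagonalizable case. By continuity in $t$, each component of this union of discs contains equally many eigenvalues of $T^*$ and of $T'$. The two spectra can therefore be matched within $4mr$. Since $T'$ is similar to $T$, part 2 follows.

**Step 3: influences.** Under the gap condition, part 2 gives $|\lambda_2(T)|<1$. Hence $T^t\to\mathbf 1s^\top$, where $s$ is the unique stationary distribution.

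The vector $s^*$ is constant on groups, and its entries are at most $\max T_{ij}^*\le C/n$. Consider $J=I-T^*+\mathbf 1s^{*\top}$. On the range of $P$ it is a bounded $m\times m$ matrix with eigenvalues bounded away from zero. On the complement it is $I+O(1/\kappa)$. So $\|J^{-1}\|\le C$.

Put $s'=D_h^{-1}s$ and $\tau=\sum_is_i'\le1$. Then $s'^\top T'=s'^\top$, and therefore
$$(s'-\tau s^*)^\top J=s'^\top(T'-T^*).$$
By (D.1), $\|s'-\tau s^*\|\le C\|s'\|/\sqrt d$. It follows that $\|s'\|\le C/\sqrt n$ and $\|s'-\tau s^*\|\le C/\sqrt{nd}$.

If $B$ is empty, we are done. Otherwise, let $B_0=B$, and let $B_{k+1}$ be the set of agents who link to $B_k$. For $k\le4$ these sets have size at most $n^{1/3+o(1)}\le n/d$. By (D.1) and part 3 of Lemma A.4, the columns of $T'$ in $B_k$ have norm at most $C/\sqrt d$. The identity $s'^\top T'=s'^\top$ then gives
$$\|s'_{B_k}\|\le Cd^{-1/2}\|s'_{B_{k+1}}\|.$$
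Four iterations yield
$$\|s-s'\|\le d^{3/2}\|s'_B\|\le C/\sqrt{nd}.$$
Finally, $1-\tau\le\sqrt n\,\|s-s'\|\le C/\sqrt d$. The triangle inequality gives $\|s-s^*\|\le C/\sqrt{nd}$. ∎

### D.2 Verification of Example 2

The matrix $T^*$ has four distinct rows, and all rows of $(T^*)^4$ are equal. So $T^*$ has rank at most four, and its only nonzero eigenvalue is a simple eigenvalue $1$.

Only row $o$ is random, so $T=T^*+e_or^\top$, where $e_o$ is a coordinate vector. The vector $r$ is supported on $G_1\cup G_5$ and sums to zero, and $r_o=O_P(1/N)$. Put $\zeta=\sum_{j\in G_5}r_j$. By the central limit theorem, $\sqrt N\zeta$ has a nondegenerate normal limit.

For $1\le k\le4$, the vector $(T^*)^ke_o$ is $1/(2^kN)$ times the indicator of $G_{5-k}\cup\dots\cup G_5$. For $k\ge4$ it is constant. Thus $r^\top(T^*)^ke_o$ equals $\zeta/(2^kN)$ for $k=1,2,3$, and it vanishes for larger $k$. The matrix determinant lemma gives
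$$\det(tI-T)=t^{n-5}(t-1)\Big(t^4-r_ot^3-\frac\zeta{2N}t^2-\frac\zeta{4N}t-\frac\zeta{8N}\Big).$$

Rescale $t$ by $(|\zeta|/8N)^{1/4}$, which has exact order $N^{-3/8}$ in probability. The rescaled quartic is $t^4-\operatorname{sign}(\zeta)$, up to coefficients that are $o_P(1)$. With probability tending to one, the quartic therefore has four distinct nonzero roots, each of modulus $(1+o(1))(|\zeta|/8N)^{1/4}$. Then $T$ has five distinct nonzero eigenvalues and rank at most five, so it is diagonalizable. ∎
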